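# A short proof of Barbe's formula for integrals over sets receding to infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbe's theorem gives an asymptotic equivalent of $\int_A e^{-I}$, as the set $A$ recedes to infinity, in terms of an integral over a dominating manifold. We prove it by one change of variables and one elementary estimate on nearby geodesics. The proof uses no curvature tensor, Jacobi field or volume comparison theorem. It removes several hypotheses, including convexity and the Ricci curvature condition, and gives an explicit error bound. The original proof tacitly uses continuity of an entrance time. We show that the formula can fail without this, and we determine exactly when it holds.

## 1. Introduction

The main result of Barbe's monograph [1, Theorem 5.1] is the formula

$$
\int_A e^{-I(x)}\,dx\;\sim\; V:=e^{-a}(2\pi)^{\frac{d-k-1}{2}}\int_{\mathcal D}\frac{e^{-\tau(p)}\,dp}{|\nabla I(p)|^{\frac{d-k+1}{2}}\,(\det G(p))^{1/2}} \tag{1}
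$$

as $a=\inf_A I\to\infty$. Here $I$ is convex on $\mathbb R^d$, and $\mathcal D$ is a $k$-dimensional submanifold of $\{I=a\}$. The remaining notation and the hypotheses, numbered (5.1)–(5.13) as in [1], are recalled in Section 2.

**Previous results.** Laplace's method for a fixed domain is classical. See Breitung [3] for boundary minima, and Hwang [5] and Barbe–Broniatowski [2] for manifolds of minima. Hashorva, Korshunov and Piterbarg [4] treat homogeneous functions of Gaussian vectors. Katsevich and Katsevich [7] treat boundary minima in high dimension, and Ievlev [6] treats stratified minimum sets of a fixed phase.

Formula (1) differs from these in having no scaling parameter. The shapes of $A$, of $\mathcal D$ and of the level surface may all vary, and $\mathcal D$ need not consist of minimizers of $I$ on $A$. The only proof I know in this generality is Barbe's, which runs through Chapters 3–5 of [1].

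**What is new.**

1. *A shorter and more elementary proof.* The whole proof is Section 3. We keep Barbe's coordinates, in which his hypotheses are stated, but use none of his lemmas. His Riemannian comparison argument is replaced by Lemma 2, which consists of two identities for a pair of geodesics. His separate upper and lower bounds are replaced by one comparison of densities, in the manner of the classical Laplace method.

2. *A stronger statement.* We do not need convexity of $I$, smoothness of $\partial A$, or hypotheses (5.6), (5.8) and (5.9). Hypothesis (5.8) is a Ricci curvature condition that Barbe found hard to check and hoped to deduce from convexity. We also obtain a non-asymptotic error bound (Proposition 3).

3. *A correction.* Barbe treats the entrance time $\tau$ as a regular function, and differentiates it twice in [1, §4.1]. His lower bound relies on its continuity, but continuity is not among the listed hypotheses. Without it, (1) can fail (Section 4). Theorem 1(b) is Barbe's theorem with this tacit assumption written out. Theorem 1(a) uses only listed hypotheses and gives a necessary and sufficient condition for (1). It therefore covers every case in which the printed statement is true.

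## 2. Setting and statement

Let $I\in C^2(\mathbb R^d)$ tend to infinity at infinity. Let $A$ be a Borel set and put $a=\inf_A I$. Assume that $\nabla I\ne0$ on $\{I\ge a\}$; this is automatic if $I$ is convex and $a>\min I$. With $\|\cdot\|$ the operator norm, put

$$
\Lambda=\{I=a\},\qquad \kappa=\frac{\|\nabla^2I\|}{|\nabla I|},\qquad \rho=\frac{\|\nabla^2I\|}{|\nabla I|^2},\qquad L(u)=\int_{\{I>u\}}e^{-I}.
$$

**The flow.** Let $\psi_t$ be the flow of $X=\nabla I/|\nabla I|^2$. Then $I(\psi_tq)=a+t$ for $q\in\Lambda$, and $(q,t)\mapsto\psi_tq$ is a $C^1$ diffeomorphism of $\Lambda\times[0,\infty)$ onto $\{I\ge a\}$. The entrance time is

$$
\tau(q)=\inf\{t\ge0:\psi_tq\in A\}\in[0,\infty],\qquad q\in\Lambda .
$$

Each set $\{\tau<t\}$ is the projection of a Borel set, so $\tau$ is measurable for the completed measures used below.

**The tube.** Let $\mathcal D\subset\Lambda$ be a $C^2$ submanifold of dimension $k$, possibly with boundary. Let $N_p$ be its normal space in $T_p\Lambda$, of dimension $m=d-1-k$, and let $\exp$ be the exponential map of $\Lambda$.

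A *normal geodesic* is a curve $t\mapsto\exp_p(tv)$, $t\ge0$, with $p\in\mathcal D$ and $v\in N_p$. Its *cut point* is the last point up to which it is a shortest path from $\mathcal D$. Let $\Omega$ be the set of $(p,v)$ for which the cut point is not reached for $t\le1$, and let $\omega$ be the image of $\Omega$ under $E(p,v)=\exp_pv$. A point of $\omega$ is joined to $\mathcal D$ by only one shortest path, so cut points lie outside $\omega$.

As in [1, §3.2], we use $(p,v)$ as $C^1$ coordinates on $\omega$. We write $\pi(\exp_pv)=p$, and $J\pi$ for the Jacobian of $D\pi$ restricted to $(\ker D\pi)^\perp$. This set-up is needed to state Barbe's hypotheses. (On a $C^2$ submanifold of Euclidean space, geodesics are determined by their initial velocity and $\exp$ is $C^1$ [8, Theorem 1.1]. For $I\in C^3$ this is ordinary ODE theory.)

**The quadratic form.** Let $G(p)$ be a positive definite symmetric operator on $N_p$, measurable in $p$, and put

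$$
Q=Q_p(v)=\tfrac12|\nabla I(p)|\,\langle G(p)v,v\rangle .
$$

We write $dp$, $dq$, $dv$ for the volume measures on $\mathcal D$, $\Lambda$, $N_p$. Determinants on the zero space equal $1$. The number $V$ in (1) is assumed positive and finite.

**Barbe's hypotheses.** Now let $A$ vary, together with $\mathcal D$ and $G$, so that $a\to\infty$ and $k$ stays fixed. For each $M>0$ a cutoff $c=c_{A,M}>0$ is given. Put

$$
B=\{q\in\Lambda:\tau(q)\le c\},\qquad U=\{(p,v)\in\Omega:\exp_pv\in B\}.
$$

We use the following hypotheses. The limits are taken for each fixed $M$, uniformly over $(p,v)\in U$, with $q=\exp_pv$.

- **(5.2)** $B\subset\omega$.
- **(5.3)** $\tau(q)-\tau(p)=(1+o(1))\,Q_p(v)$.
- **(5.4)** $L(a+c)\le V/M$.
- **(5.5)** $\inf\{s>0:\psi_{\tau(q)+s}\,q\notin A\}\to\infty$.
- **(5.7)** $r(p)\sup\{\kappa(x):x\in\pi^{-1}(p),\ \operatorname{dist}(x,p)\le r(p)\}\to0$, where $r(p)=\sup\{|u|:(p,u)\in U\}$.
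- **(5.10)** $\sup_{t\ge0}\rho(\psi_tq)\to0$.
- **(5.11)** $\int_0^{\tau(q)}\rho(\psi_tq)\,dt\to0$.
- **(5.12)** $J\pi(q)\to1$.
- **(5.13)** For each fixed $b>0$, the set $\{p\in\mathcal D:\tau(p)\ge c-b\}$ contributes $o(V)$ to $V$.

Barbe also assumes the following, which we do not use: $I$ is strictly convex; $\partial A\cap\{I\le a+c\}$ is $C^2$; $\tau$ has a local minimum at the foot of each normal geodesic (part of (5.1)); $c\to\infty$ (5.6); the leaves $\pi^{-1}(p)$ have nonnegative radial Ricci curvature in $B$ (5.8); and $|\nabla I(q)|\sim|\nabla I(p)|$ (5.9).

**The model law.** On triples $p\in\mathcal D$, $v\in N_p$, $s\ge0$, define

$$
d\mathbb P=\frac{e^{-a-\tau(p)-Q_p(v)-s}}{V\,|\nabla I(p)|}\;dp\,dv\,ds . \tag{2}
$$

The Gaussian integral in $v$ shows that $V$ is exactly the constant that makes $\mathbb P$ a probability measure. Under $\mathbb P$ the variables $p$, $Q$, $s$ are independent, $2Q$ has the $\chi^2_m$ law, and $s$ is standard exponential. In particular, the law of $(Q,s)$ does not depend on $A$. Put

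$$
\theta=\theta_{A,M}=\mathbb P\{(p,v)\in U\}.
$$

**Theorem 1.** *Assume (5.2)–(5.5), (5.7) and (5.10)–(5.12).*

**(a)** *For every $M$,*

$$
\limsup_{a\to\infty}\Big|\frac1V\int_Ae^{-I}-\theta_{A,M}\Big|\le\frac1M .
$$

*Hence $\int_Ae^{-I}\le(1+o(1))V$, and (1) holds if and only if $\lim_{M\to\infty}\liminf_{a\to\infty}\theta_{A,M}=1$.*

**(b)** *If (5.13) also holds and $\min(\tau,c)$ is continuous along normal geodesics, then $\theta_{A,M}\to1$ for every $M$, and (1) holds.*

The continuity in (b) holds, for example, if $A$ is a closed domain with $C^1$ boundary and the flow lines from $B$ enter it transversally. Closedness makes $\tau$ lower semicontinuous, and entering the interior of $A$ makes it upper semicontinuous at points of $B$.

## 3. Proof

### 3.1. Short geodesics

**Lemma 2.** *Let $p\in\Lambda$, $v\in T_p\Lambda$ and $0<\varepsilon\le1/8$. Suppose that $|v|\,\kappa(\exp_ptv)\le\varepsilon$ for $0\le t\le1$. Then*

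$$
\Big|\log\frac{|\nabla I(\exp_pv)|}{|\nabla I(p)|}\Big|\le\varepsilon,
\qquad
|D\exp_p(v)h-h|\le8\varepsilon|h|\quad(h\in T_p\Lambda).
$$

*Proof.* The first bound holds because the gradient of $\log|\nabla I|$ has norm at most $\kappa$.

Let $n=\nabla I/|\nabla I|$, and let $P(x)=\mathrm{Id}-nn^{\mathsf T}$ be the tangential projection. The derivative $\partial_hn=P\,\nabla^2I\,h/|\nabla I|$ is orthogonal to $n$, so $\|\partial_hP\|=|\partial_hn|\le\kappa|h|$.

Put $\gamma(t)=\exp_ptv$ and $\eta(t)=\exp_ptw$ for $0\le t\le1$. Take $w$ so close to $v$ that $|w|\kappa\le2\varepsilon$ on all the segments $[\gamma(t),\eta(t)]$. Write

$$
P=P(\gamma(t)),\qquad \tilde P=P(\eta(t)),\qquad \delta=\eta-\gamma,\qquad H=\max_{[0,1]}|\delta'| .
$$

A geodesic has tangent velocity and normal acceleration. Thus $\tilde P\eta'=\eta'$ and $\tilde P\eta''=0$, whence $\eta''=\tilde P'\eta'$; the same holds for $\gamma$ and $P$. Since $|\delta|\le H$, we have

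$$
\|P'\|\le\varepsilon,\qquad |w|\,\|\tilde P-P\|\le2\varepsilon H,\qquad |\eta'|=|w|,\qquad |\eta''|\le2\varepsilon|w| .
$$

Now use the two identities

$$
\delta'-P\delta'=(\tilde P-P)\eta',\qquad (P\delta')'=P'\delta'-(\tilde P-P)\eta'' .
$$

The first right-hand side has norm at most $2\varepsilon H$, and the second at most $\varepsilon H+4\varepsilon^2H\le2\varepsilon H$. As $P\delta'=w-v$ at $t=0$, we get

$$
|\delta'(t)-(w-v)|\le4\varepsilon H\qquad(0\le t\le1).
$$

Hence $H\le2|w-v|$. Integrating in $t$ gives $|\exp_pw-\exp_pv-(w-v)|\le8\varepsilon|w-v|$. Let $w$ tend to $v$ in the direction $h$. ∎

### 3.2. The change of variables

**Proposition 3.** *Let $0<\varepsilon\le1/(34d)$. Suppose that $B\subset\omega$ and that, for all $(p,v)\in U$ and $q=\exp_pv$:*

- *(i) $|\tau(q)-\tau(p)-Q_p(v)|\le\varepsilon(1+Q_p(v))$;*
- *(ii) $|v|\,\kappa(\exp_ptv)\le\varepsilon$ for $0\le t\le1$;*
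- *(iii) $|J\pi(q)-1|\le\varepsilon$;*
- *(iv) $\int_0^{\tau(q)+s}\rho(\psi_tq)\,dt\le\varepsilon(1+s)$ for all $s\ge0$;*
- *(v) $\psi_{\tau(q)+s}\,q\in A$ for $0<s<1/\varepsilon$.*

*Then*

$$
\Big|\int_Ae^{-I}-\theta V\Big|\le120\,d\,2^{m/2}\,\varepsilon V+L(a+c). \tag{3}
$$

*Proof.* Define an injective map on $U\times[0,\infty)$ by

$$
\Phi(p,v,s)=\psi_{\tau(q)+s}\,q,\qquad q=\exp_pv,
$$

and let $S=\Phi^{-1}(A)$. If $\psi_tq\in A$ with $q\in\Lambda$ and $t\le c$, then $\tau(q)\le t$, so $q\in B\subset\omega$ and $\psi_tq\in\Phi(S)$. Therefore

$$
0\le\int_Ae^{-I}-\int_{\Phi(S)}e^{-I}\le L(a+c). \tag{4}
$$

We express $dx$ in the variables $(p,v,s)$. The vector $X(q)$ is normal to $\Lambda$ and has length $1/|\nabla I(q)|$. So Liouville's formula for $\det D\psi_t$ gives, for $x=\psi_tq$,

$$
dx=\frac1{|\nabla I(q)|}\exp\Big(\int_0^t\operatorname{div}X(\psi_uq)\,du\Big)\,dq\,dt .
$$

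For fixed $q$, the substitution $t=\tau(q)+s$ is a translation and requires no regularity of $\tau$.

Next, differentiate the identity $\pi(E(p,v))=p$. It shows that $DE$ maps the $v$-directions into $\ker D\pi$, and that it inverts $D\pi$ on the quotient spaces. Thus $DE$ is block triangular, and

$$
dq=\frac{j}{J\pi(q)}\,dp\,dv,
$$

where $j$ is the $m$-dimensional Jacobian of $\exp_p|_{N_p}$ at $v$.

Comparing with (2), we obtain $e^{-I}dx=Ve^{\xi}\,d\mathbb P$ on $U\times[0,\infty)$, where

$$
\xi=\big[\tau(p)+Q-\tau(q)\big]+\int_0^{\tau(q)+s}\operatorname{div}X(\psi_uq)\,du+\log\frac{|\nabla I(p)|}{|\nabla I(q)|}+\log j-\log J\pi(q).
$$

We bound the five terms in absolute value.

- The first is at most $\varepsilon(1+Q)$, by (i).
- We have $\operatorname{div}X=\operatorname{tr}\big[(\mathrm{Id}-2nn^{\mathsf T})\nabla^2I\big]/|\nabla I|^2$, so $|\operatorname{div}X|\le d\rho$. By (iv), the second is at most $d\varepsilon(1+s)$.
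- The third is at most $\varepsilon$, by (ii) and Lemma 2.
- Lemma 2 also gives $(1-8\varepsilon)^m\le j\le(1+8\varepsilon)^m$, so the fourth is at most $16m\varepsilon$.
- The fifth is at most $2\varepsilon$, by (iii).

Since $m\le d-1$, these add up to $|\xi|\le17d\,\varepsilon\,(1+Q+s)$.

By convexity, $e^{\lambda y}-1\le\lambda e^y$ for $0\le\lambda\le1$. Taking $\lambda=34d\varepsilon$ gives

$$
\mathbb E\big[\,|e^\xi-1|\,\mathbf 1_S\big]\le34d\varepsilon\;\mathbb E\,e^{(1+Q+s)/2}=68\sqrt e\;d\,2^{m/2}\varepsilon . \tag{5}
$$

By (v), we have $U\times(0,1/\varepsilon)\subset S\subset U\times[0,\infty)$, so $|\mathbb P(S)-\theta|\le e^{-1/\varepsilon}\le\varepsilon$. Since $\int_{\Phi(S)}e^{-I}=V\,\mathbb E[e^\xi\mathbf 1_S]$, inequalities (4) and (5) give (3). ∎

### 3.3. Proof of Theorem 1

Fix $M$. Conditions (i)–(v) hold with some $\varepsilon=\varepsilon(A)\to0$. Indeed, (i) follows from (5.3), (ii) from (5.7), (iii) from (5.12), (iv) from (5.10) and (5.11), and (v) from (5.5). Thus (3) and (5.4) give (a).

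For (b), take $a$ so large that $\varepsilon\le1$. We claim that

$$
\beta:=\tau(p)+2Q_p(v)+1<c\quad\Longrightarrow\quad(p,v)\in U. \tag{6}
$$

Let $T=\{t\in[0,1]:(p,tv)\in U\}$, which contains $0$. For $t\in T$, condition (i) gives $\tau(\exp_ptv)\le\beta<c$. By continuity, $T$ is open in $[0,1]$.

Continuity gives the same bound at any limit point $t$ of $T$. Then $\exp_ptv\in B\subset\omega$, so this point is not the cut point, and $t\in T$. Hence $T$ is also closed, so $T=[0,1]$, which proves (6).

For every $b>0$, (6) gives

$$
1-\theta\le\mathbb P\{\tau(p)\ge c-b\}+\mathbb P\{2Q+1\ge b\}.
$$

The first term tends to $0$ by (5.13). The second does not depend on $A$ and tends to $0$ as $b\to\infty$. So $\theta\to1$, and (a) yields (1). ∎

## 4. Continuity cannot simply be omitted

Hypothesis (5.3) constrains $\tau$ only on $B$, and nothing in (5.1)–(5.13) prevents $B$ from being very small. The lower bound in [1, Chapter 5] replaces a sublevel set of $\tau$ by a whole ellipsoid $\{Q_p\le\text{const}\}$. That step needs an inclusion like (6), which can fail.

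Take $d=2$ and $I(x)=|x|^2/2$, and let $R\to\infty$. Start from the truncated cone

$$
\{x:\ x_1\ge R,\ |x_2|\le R^{-2}x_1\}.
$$

Round off its two corners, within discs of radius $R^{-4}$, to obtain a closed convex subset $A$ with $C^\infty$ boundary. Then $a=R^2/2$ and $\Lambda$ is the circle of radius $R$. Choose

$$
\mathcal D=\{(R,0)\},\qquad G=1/R,\qquad c=\log(3MR).
$$

With these choices $Q(v)=v^2/2$ and $V=\sqrt{2\pi}\,e^{-a}/R$.

The flow lines are rays from the origin. The ray of angle $\varphi=v/R$ meets $A$ exactly when $|\varphi|\le\arctan R^{-2}$, and then it never leaves $A$. For these rays,

$$
\tau=(1+o(1))\,\tfrac12R^2\tan^2\varphi=(1+o(1))\,Q(v)
$$

uniformly. Indeed, the rounding changes $\tau$ by $O(R^{-3})$, and only where $\tau\sim R^{-2}/2$. For all other rays $\tau=\infty$.

This verifies (5.1)–(5.3) and (5.5). Since $L(a+c)=2\pi e^{-a}/(3MR)\le V/M$, hypothesis (5.4) holds, and so does (5.6). We have $r(p)\le1/R$, while $\kappa\le1/R$ and $\rho\le R^{-2}$ on $\{I\ge a\}$. This gives (5.7), (5.10) and (5.11). The leaf is one-dimensional, $|\nabla I|$ is constant on $\Lambda$, and $\mathcal D$ is a single point at which $\tau=0$. This gives (5.8), (5.9), (5.12) and (5.13).

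All the listed hypotheses of [1, Theorem 5.1] therefore hold. But polar coordinates give

$$
\int_Ae^{-I}\le2R^{-2}e^{-a}=o(V),
$$

so (1) fails. Here $\theta\to0$, in agreement with Theorem 1(a).

## 5. Remarks

**Comparison with the original proof.**

| In [1] | Here |
|---|---|
| Evolution and monotonicity of the differential of the flow (Lemmas 3.1.2, 3.1.5, 3.1.6, 3.1.8) | Liouville's formula |
| Coarea formula, polar coordinates on the leaves, and the matrix Jacobi equation (§3.2) | One block triangular determinant |
| Curvature of the level surfaces and leaves, and the Bishop and Günther theorems (§4.2) | Lemma 2 |
| Layer-cake representation, volumes of ellipsoids, and separate upper and lower bounds (3.1.9, 3.1.10, 4.3.1, Chapter 5) | Inequality (5) |

**Barbe's variants.** Remark 5.2 of [1] allows an additive error $o(1)$ in (5.3). Condition (i) already allows this. The same remark proposes replacing (5.7) and (5.8) by the assumption $j\to1$. Together with (5.9), this supplies the two estimates for which we used Lemma 2, so the proof covers that variant too.

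**The conditional law.** In case (b), the proof shows that $\mathbb E\,|e^\xi\mathbf 1_S-1|\to0$. Consider the probability law proportional to $e^{-I}\mathbf 1_A$. It gives mass $1-o(1)$ to $\Phi(S)$, and in the coordinates $(p,v,s)$ its total variation distance from $\mathbb P$ tends to $0$. So the base point $p$, the standardized displacement $(|\nabla I(p)|G(p))^{1/2}v$ and the overshoot $s$ are asymptotically independent. The last two are asymptotically standard Gaussian and standard exponential.
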